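\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rest}{\restriction}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{{\rm dom}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted ladders, Martin's Axiom,\\ and hereditarily normal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin's Axiom, with the continuum as large as desired, is consistent with the
existence of {\em a nonmetrizable hereditarily normal manifold in every
dimension $n\geq 2$}. Thus Rudin's metrization theorem for perfectly normal
manifolds does not extend to hereditarily normal ones, even when the
one-dimensional examples are excluded. The manifolds are countably compact and
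hereditarily collectionwise normal. They come from torus bundles over the long
ray that are twisted by a ladder system with integer weights. The main task is
to give this system a guessing property that no c.c.c.\ poset can destroy.
\end{abstract}

\section{Preface}

How much separation is needed to make a manifold metrizable? (A manifold here
is a connected Hausdorff space that is locally homeomorphic to some
$\mathbb R^n$.) Normality is not enough, as the long line shows. For perfect
normality the answer depends on set theory. Rudin and Zenor \cite{RZ} built a
perfectly normal nonmetrizable manifold from CH, while Rudin \cite{Rudin}
proved that there is none under MA $+\,\neg$CH.

Between these two properties lies hereditary normality. The long line has it,
but the familiar nonmetrizable manifolds of higher dimension do not. The
product of the long line with a circle, for instance, contains
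$\omega_1\times(\omega+1)$, which has a non-normal subspace. So one is led to
ask:
\begin{enumerate}
\item Is it consistent that every hereditarily normal manifold of dimension
greater than one is metrizable?
\item Does this follow from MA $+\,\neg$CH, the hypothesis of Rudin's theorem?
Does it follow at least for manifolds that are also hereditarily collectionwise
Hausdorff?
\end{enumerate}

The first question is a problem of Nyikos from the early 1980s (see
\cite{Ny84}). Starting from a supercompact cardinal, he obtained a positive
answer for hereditarily collectionwise Hausdorff manifolds \cite{Ny02}. Dow and
Tall \cite{DT} later removed both the extra topological assumption and the
large cardinal.

As for the second question, the earlier examples known to us of nonmetrizable
hereditarily normal manifolds of dimension greater than one rely on CH or on
$\diamondsuit$ (see the introduction of \cite{DT}). To our knowledge it has
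remained open whether Martin's Axiom excludes such manifolds. We show that both
parts of the question have a negative answer.

\begin{theorem}\label{main}
Assume GCH and let $\kappa\geq\aleph_2$ be regular. In some cofinality
preserving generic extension, {\rm MA} $+\ 2^{\aleph_0}=\kappa$ holds and for
every $n\geq2$ there is an $n$-dimensional manifold $M$ such that:
\begin{enumerate}
\item $M$ is countably compact and not compact, and hence is not metrizable.
\item Every closed subset of $M$ is compact or has a metrizable complement.
\item $M$ is hereditarily collectionwise normal.
\end{enumerate}
\end{theorem}

Our notion of strong guessing is adapted from the work of Abraham and Shelah \cite{AS} on
definable well-orderings of the reals under Martin's Axiom. They store
information on a ladder system in a form that is insensitive to finite changes.
They then adjust the guessing power of the system by an iteration of length
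$\omega_2$. In particular, a system is first added with countable conditions,
and its guessing is made {\em strong} by treating the sets to be guessed one at
a time, again with countable conditions.

Our forcing is similar in outline, but we store geometric information. An integer weight is
attached to each step of each ladder, and it says by how much a torus is
rotated along that step. The result is a torus bundle over the long ray. If the
weighted system guesses every uncountable set, in a sense defined in
Section~\ref{ladders}, then every closed unbounded subset of the bundle contains
whole fibres, and hereditary normality follows. Ordinary club guessing is
preserved by c.c.c.\ forcing for free. For our kind of guessing, it is the strong
form that provides this preservation. Strong guessing is forced in
Section~\ref{consistency}, and the manifold is built in Section~\ref{manifold}.

Several other ideas are borrowed. Making a property of $\omega_1$ immune to
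c.c.c.\ forcing by adding uncountable families of finite sets is a method from
the theory of $S$-spaces; see Abraham and Todor\v cevi\'c \cite{AT} and Soukup
\cite{Soukup}, and Peng \cite{Peng} for recent work on such indestructibility.
Hern\'andez-Hern\'andez and Ishiu \cite{HI} used club guessing to obtain a
different topological example under Martin's Axiom. Long surfaces whose closed
unbounded subsets contain whole cross-sections go back, as far as we know, to
constructions of Nyikos from $\diamondsuit$. The functions $c_\beta$ below are a
weighted form of the number of steps in Todor\v cevi\'c's walks \cite{Tod}.
Finally, consecutive integers are turned into nearly dense subsets of a torus as
in Moore's $L$-space \cite{Moore}.

\section{Weighted ladder systems}\label{ladders}

In this section and the next, intervals are intervals of countable ordinals.
Let $I$ be of the form $[0,\beta]$ or $(\alpha,\beta]$, and let $f,g$ be
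integer-valued functions whose domains include $I$. We write ``$f\sim g$ on
$I$'' if $I$ can be cut into finitely many pieces, each of the form $\{0\}$ or
$(\xi,\xi']$, on each of which $f-g$ is constant. This is an equivalence
relation. It passes to subintervals, and it can be checked separately on the
parts of a finite division of $I$ into such intervals.

\begin{definition}
\begin{enumerate}
\item A {\em weighted ladder} at a limit ordinal $\delta<\omega_1$ is a pair
$(\eta_\delta,w_\delta)$, where $\eta_\delta:\omega\to\delta$ is increasing and
cofinal, $\eta_\delta(0)=0$, and $w_\delta:\omega\to\mathbb Z$. A {\em weighted
ladder system} $W$ assigns a weighted ladder to every limit $\delta<\omega_1$.
\item Given $W$, define $c_\beta:[0,\beta]\to\mathbb Z$ by recursion on
$\beta<\omega_1$. We always put $c_\beta(0)=c_\beta(\beta)=0$. The function
$c_{\beta+1}$ extends $c_\beta$. For a limit $\delta$,
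\[
c_\delta(\alpha)=w_\delta(i)+c_{\eta_\delta(i+1)}(\alpha)
\quad\mbox{when }\ \eta_\delta(i)<\alpha\leq\eta_\delta(i+1).
\]
\end{enumerate}
\end{definition}

So $c_\beta(\alpha)$ is the total weight collected in walking down the ladders
from $\beta$ to $\alpha$. It depends only on the ladders at ordinals
$\leq\beta$. The next lemma describes how much freedom the choice of one more
ladder gives.

\begin{lemma}\label{coherent}
\begin{enumerate}
\item If $\gamma\leq\beta$, then $c_\beta\sim c_\gamma$ on $[0,\gamma]$.
\item Suppose that weighted ladders are given at all limit ordinals below a
limit $\delta$. Let $f:\delta\to\mathbb Z$ be such that $f(0)=0$ and
$f\sim c_\gamma$ on $[0,\gamma]$ for every $\gamma<\delta$. Then a weighted
ladder at $\delta$ can be chosen so that $c_\delta$ extends $f$.
\end{enumerate}
\end{lemma}
\pf Item 1 is proved by induction on $\beta$, and only the case of a limit
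$\beta>\gamma$ needs attention. Finitely many of the intervals
$(\eta_\beta(i),\eta_\beta(i+1)]$ cover $(0,\gamma]$. On the part of the $i$th
interval that lies in $(0,\gamma]$ we have
$c_\beta\sim c_{\eta_\beta(i+1)}\sim c_\gamma$, by the definition and the
inductive hypothesis.

For item 2, observe that if $0<\gamma<\delta$, then $f-c_\gamma$ is constant on
$(\gamma',\gamma]$ for some $\gamma'<\gamma$. Given $\xi<\gamma<\delta$, apply
this to $\gamma$, then to $\gamma'$, and so on, never going below $\xi$. After
finitely many steps $(\xi,\gamma]$ is divided into intervals $(\mu,\nu]$ with
$f-c_\nu$ constant on $(\mu,\nu]$. Do this between each two consecutive terms of
an increasing $\omega$-sequence that starts at $0$ and converges to $\delta$.
Let $\eta_\delta$ enumerate all the endpoints obtained, and let $w_\delta$ list
the corresponding constants. \eop

\subsection{Guessing and strong guessing}

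\begin{definition}
\begin{enumerate}
\item A nonempty finite set $a=\{a_0<\dots<a_{k-1}\}$ is a {\em run} of a
function $f$ if $a\subseteq\dom(f)$ and $f(a_j)=f(a_0)+j$ for every $j<k$.
\item A {\em block sequence} is a family $y$ of nonempty finite subsets of
$\omega_1$ such that $\max a<\min b$ or $\max b<\min a$ for any distinct
$a,b\in y$.
\item The function $c_\beta$ {\em catches} $y$ if all but finitely many of the
members of $y$ that are included in $[0,\beta]$ are runs of $c_\beta$.
\end{enumerate}
\end{definition}

Adding a constant to a function does not change its runs. For this reason
catching is not affected by the finitely many jumps allowed in $\sim$.

\begin{lemma}\label{catch}
Let $y$ be a block sequence and $\gamma\leq\beta$. If $c_\beta$ catches $y$,
then so does $c_\gamma$. The converse holds if all members of $y$ are included
in $[0,\gamma]$.
\end{lemma}
\pf Cut $[0,\gamma]$ into finitely many intervals on which $c_\beta-c_\gamma$ is
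constant. A set lying within one interval is a run of both functions or of
neither. Each cut is straddled by at most one member of $y$. \eop

\begin{definition}\label{guessing}
Let $W$ be a weighted ladder system.
\begin{enumerate}
\item $W$ is {\em guessing} if for every uncountable $X\subseteq\omega_1$ and
every $k\geq1$ there is a limit $\delta<\omega_1$ such that, for each
$\xi<\delta$, some $k$-element subset of $X\cap(\xi,\delta)$ is a run of
$c_\delta$.
\item A family $B$ of finite subsets of $\omega_1$ is {\em wide} if
$\emptyset\in B$ and for every $a\in B$ there are unboundedly many
$\alpha<\omega_1$ with $a\cup\{\alpha\}\in B$.
\item $W$ is {\em strongly guessing} if for every wide $B$ and every $k\geq1$
there is an uncountable block sequence $Y\subseteq B\cap[\omega_1]^k$ that is
caught by $c_\beta$ for every $\beta<\omega_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ccc}
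A strongly guessing weighted ladder system is guessing in every c.c.c.\
extension.
\end{lemma}
\pf Let $Q$ be a c.c.c.\ poset, let $q\in Q$ force that $\dot X$ is an
uncountable subset of $\omega_1$, and let $k\geq1$. Put
\[
B=\{a\in[\omega_1]^{<\omega}\mid
\mbox{some extension of $q$ forces } a\subseteq\dot X\}.
\]
This family is wide, since a condition below $q$ that forces $a\subseteq\dot X$
has extensions that put arbitrarily large countable ordinals into $\dot X$. Let
$Y\subseteq B\cap[\omega_1]^k$ be given by strong guessing. For each $a\in Y$
choose an extension $r_a$ of $q$ that forces $a\subseteq\dot X$, and let $\dot Z$
name the set of those $a\in Y$ for which $r_a$ is in the generic filter.

Some extension $r$ of $q$ forces that $\dot Z$ is uncountable. Otherwise, by the
chain condition, $q$ would force $\dot Z$ to be included in a fixed countable
subset of $Y$. This is impossible because $r_a\forces a\in\dot Z$ for every
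$a\in Y$.

Work in a generic extension by a filter containing $r$. Let $a^0,a^1,\dots$ be
the first $\omega$ members of $Z$, and let $\delta$ be the supremum of their
union. These sets are included in $X\cap\delta$, and their minima converge to
$\delta$. As $c_\delta$ catches $Y$, all but finitely many of them are runs of
$c_\delta$. So $r$ forces the required instance of guessing. Since the argument
applies below any extension of $q$, the lemma follows. \eop

\section{The consistency of strong guessing}\label{consistency}

This section is devoted to the following theorem.

\begin{theorem}\label{force}
If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then some countably
closed, $\aleph_2$-c.c.\ poset of size $\aleph_2$ adds a strongly guessing
weighted ladder system.
\end{theorem}

The poset adds $W$ by initial segments, together with one block sequence for
each wide family and each $k$. The difficulty lies at a limit $\delta$, where a
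single weighted ladder has to catch countably many block sequences at once. We
build into the order of the poset a guarantee that this can be done. The
convention is that $q\leq p$ means that $q$ extends $p$.

\subsection{The building blocks}

\begin{definition}
A {\em precondition} $p$ consists of:
\begin{enumerate}
\item A countable ordinal $h_p$, called its height.
\item An assignment $W_p$ of weighted ladders to the limit ordinals $\leq h_p$.
It determines functions $c^p_\beta$ for $\beta\leq h_p$. We write $c^p$ for
$c^p_{h_p}$.
\item A countable set $s_p\subseteq\omega_2$, called its support.
\item For each $\zeta\in s_p$, a block sequence $y^p_\zeta$ of subsets of
$[0,h_p]$ that is caught by $c^p$.
\end{enumerate}
We put $q\leq p$ if $h_p\leq h_q$, $W_p\subseteq W_q$, $s_p\subseteq s_q$,
$y^p_\zeta\subseteq y^q_\zeta$ for $\zeta\in s_p$, and there is a function
$f:(h_p,h_q]\to\mathbb Z$ such that
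\begin{enumerate}
\item[(a)] $f\sim c^q$ on $(h_p,h_q]$, and
\item[(b)] for every $\zeta\in s_p$, every member of
$y^q_\zeta\setminus y^p_\zeta$ is a run of $f$.
\end{enumerate}
Such an $f$ is a {\em witness} for $q\leq p$.
\end{definition}

In (b) no exceptions are allowed, and one function serves all $\zeta\in s_p$.
Note also that (b) places the new blocks inside $(h_p,h_q]$. When $h_p=h_q$ the
witness is empty, and there are no new blocks at coordinates in $s_p$.

The relation $\leq$ is transitive. Indeed, if $f$ witnesses $q\leq p$ and $g$
witnesses $r\leq q$, then $f\cup g$ witnesses $r\leq p$, because
$c^q\sim c^r$ on $[0,h_q]$. Let $p\rest\zeta$ be obtained from $p$ by cutting
the support down to $s_p\cap\zeta$. A witness for $q\leq p$ is also a witness for
$q\rest\zeta\leq p\rest\zeta$.

\begin{lemma}\label{limit}
Every sequence $p_0\geq p_1\geq\cdots$ of preconditions has a lower bound $q$
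such that $s_q=\bigcup_i s_{p_i}$ and
$y^q_\zeta=\bigcup\{y^{p_i}_\zeta\mid\zeta\in s_{p_i}\}$ for $\zeta\in s_q$.
\end{lemma}
\pf Write $h_i$ for the height of $p_i$, and put $h_q=\delta=\sup_i h_i$. If the
heights are eventually constant, take $W_q=\bigcup_iW_{p_i}$. Each
$y^{p_i}_\zeta$ is then eventually constant as well, and the empty function
witnesses $q\leq p_i$ for all large $i$.

Otherwise $\delta$ is a limit ordinal, and $\bigcup_iW_{p_i}$ provides the
ladders below $\delta$. Choose a witness $f_i$ for $p_{i+1}\leq p_i$, and let
\[
f=c^{p_0}\cup\bigcup_{i<\omega}f_i .
\]
Then $f:\delta\to\mathbb Z$, $f(0)=0$, and $f\sim c^{p_i}$ on $[0,h_i]$ for
every $i$. By Lemma~\ref{coherent} we can choose the weighted ladder at $\delta$
so that $c^q$ extends $f$.

Suppose that $\zeta\in s_{p_i}$. Each member of
$y^q_\zeta\setminus y^{p_i}_\zeta$ is a run of $f_m$ for some $m\geq i$, and so
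is a run of $c^q$. Also $c^q$ catches $y^{p_i}_\zeta$, by Lemma~\ref{catch}.
Hence $c^q$ catches $y^q_\zeta$. Thus $q$ is a precondition, and the restriction
of $c^q$ to $(h_i,\delta]$ witnesses $q\leq p_i$. \eop

\subsection{The iteration scheme}

We define sets $P_\xi$ of preconditions by recursion on $\xi\leq\omega_2$. Once
$P_\zeta$ is defined, for $\zeta<\omega_2$, we pick an integer $k_\zeta\geq1$ and
a $P_\zeta$-name $\dot B_\zeta$ that every condition forces to be a wide family.
How these are picked will be specified at the end of the section. The lemmas
hold for any choice.

\begin{definition}
A precondition $p$ belongs to $P_\xi$ if $s_p\subseteq\xi$ and, for every
$\zeta\in s_p$,
\[
p\rest\zeta\in P_\zeta\quad\mbox{and}\quad
p\rest\zeta\forces_{P_\zeta}
y^p_\zeta\subseteq\dot B_\zeta\cap[\omega_1]^{k_\zeta}.
\]
Members of $P=P_{\omega_2}$ are called {\em conditions}.
\end{definition}

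Thus $P_\xi$ is the set of conditions whose support is included in $\xi$, and
$p\rest\xi\in P_\xi$ for every condition $p$. The following test will be used
repeatedly.

\begin{lemma}\label{test}
Let $r$ be a precondition. Suppose that for every $\zeta\in s_r$ and
$a\in y^r_\zeta$, the set $a$ has $k_\zeta$ elements and $r\rest\zeta$ extends
some member of $P_\zeta$ that forces $a\in\dot B_\zeta$. Then $r$ is a condition.
The hypothesis holds for a given $\zeta$ and $a$ whenever $r$ extends a
condition $p$ with $\zeta\in s_p$ and $a\in y^p_\zeta$.
\end{lemma}
\pf By induction on $\zeta\in s_r$, the precondition $r\rest\zeta$ belongs to
$P_\zeta$, and it therefore forces every member of $y^r_\zeta$ into
$\dot B_\zeta$. For the last sentence use $p\rest\zeta$. \eop

In particular, a condition can be extended to any greater height, by adding
arbitrary weighted ladders and no blocks (Lemma~\ref{catch}). Any new $\zeta$ can
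be added to the support, with $y_\zeta=\emptyset$.

Suppose that $p\in P$, $q\in P_\zeta$ and $q\leq p\rest\zeta$. Let $q*p$ be
obtained from $q$ by adjoining the coordinates in $s_p\setminus\zeta$, with the
block sequences that they carry in $p$. This is a precondition by
Lemma~\ref{catch}. It extends $q$, and a witness for $q\leq p\rest\zeta$ shows
that it extends $p$. By Lemma~\ref{test} it is a condition. Also, if two members
of $P_\zeta$ have a common extension $r$, then $r\rest\zeta$ is a common
extension in $P_\zeta$. It follows that $P_\zeta$ is a complete suborder of
$P_\xi$ whenever $\zeta\leq\xi$.

\begin{lemma}\label{closed}
Each $P_\xi$ is countably closed and satisfies the $\aleph_2$-c.c. Its size is
$\aleph_1$ if $\xi<\omega_2$, and $\aleph_2$ if $\xi=\omega_2$.
\end{lemma}
\pf Closure follows from Lemmas \ref{limit} and \ref{test}, and the sizes are
computed from CH. Given $\aleph_2$ conditions, CH and the $\Delta$-system lemma
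yield two of them that have the same height, the same ladders, and the same block
sequences on the intersection of their supports. Their union extends both, with
the empty witness, and is a condition by Lemma~\ref{test}. \eop

We now come to the place where wideness is used. The points of a new block are
chosen one at a time. Each choice may add many blocks at other coordinates, but
none of these joins one round to another. So the rounds can be shifted
independently.

\begin{lemma}\label{dense}
If $p\in P$ and $\zeta\in s_p$, then there is a condition $r\leq p$ with
$y^r_\zeta\neq y^p_\zeta$.
\end{lemma}
\pf Let $k=k_\zeta$. Since $\dot B_\zeta$ is forced to be wide, we can choose
successively conditions
\[
p\rest\zeta=q_0\geq q_1\geq\dots\geq q_k
\]
in $P_\zeta$ and ordinals $\alpha_0,\dots,\alpha_{k-1}$ such that, for $j<k$,
\[
h_{q_j}<\alpha_j\leq h_{q_{j+1}}\quad\mbox{and}\quad
q_{j+1}\forces\{\alpha_0,\dots,\alpha_j\}\in\dot B_\zeta .
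\]
(First extend $q_j$ to decide a suitable $\alpha_j>h_{q_j}$, and then raise the
height.) Put $a=\{\alpha_0,\dots,\alpha_{k-1}\}$ and
$I_j=(h_{q_j},h_{q_{j+1}}]$. Let $f_j:I_j\to\mathbb Z$ be a witness for
$q_{j+1}\leq q_j$. Define $f$ on $(h_p,h_{q_k}]=\bigcup_{j<k}I_j$ by
\[
f(\alpha)=f_j(\alpha)-f_j(\alpha_j)+j\qquad\mbox{for }\alpha\in I_j .
\]
This function has three properties.
\begin{enumerate}
\item $f\sim c^{q_k}$ on $(h_p,h_{q_k}]$. Indeed, on $I_j$ we have
$f\sim f_j\sim c^{q_{j+1}}\sim c^{q_k}$.
\item The set $a$ is a run of $f$, because $f(\alpha_j)=j$.
\item If $\nu\in s_p\cap\zeta$, then every $b\in y^{q_k}_\nu\setminus y^p_\nu$ is
a run of $f$. Indeed, $b\in y^{q_{j+1}}_\nu\setminus y^{q_j}_\nu$ for some $j$.
So $b$ is a run of $f_j$, and $f-f_j$ is constant on $I_j$.
\end{enumerate}
Let $r$ be obtained from $q_k*p$ by adding $a$ to the block sequence at
coordinate $\zeta$. As $a$ lies above $h_p$, we still have a block sequence, and
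one more block does not affect catching. So $r$ is a precondition. The three
properties show that $f$ witnesses $r\leq p$. Finally, $r\rest\zeta=q_k$, and
this condition forces $a\in\dot B_\zeta$. Every other block of $r$ comes from
$q_k$ or from $p$, both of which $r$ extends. By Lemma~\ref{test}, $r$ is a
condition. \eop

\noindent{\bf Proof of Theorem \ref{force}}. For $\xi<\omega_2$ there are, up to
equivalence, at most $2^{\aleph_1}=\aleph_2$ many $P_\xi$-names for subsets of
$[\omega_1]^{<\omega}$. So the usual bookkeeping arranges the following. Whenever
$\xi<\omega_2$, $\dot B$ is a $P_\xi$-name forced to be wide, and $k\geq1$, there
is $\zeta\geq\xi$ such that $k_\zeta=k$ and $\dot B_\zeta$ is equivalent to
$\dot B$.

Let $G\subseteq P$ be generic. The heights of members of $G$ are unbounded in
$\omega_1$, so $W=\bigcup_{p\in G}W_p$ is a weighted ladder system. Let
$B\in V[G]$ be wide, and let $k\geq1$. By the chain condition and the
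countability of supports, $B\in V[G\cap P_\xi]$ for some $\xi<\omega_2$. It is
wide in that model too, and hence has a $P_\xi$-name that every condition forces
to be wide. Choose $\zeta$ such that $k_\zeta=k$ and $\dot B_\zeta$ is
interpreted as $B$, and put
\[
Y=\bigcup\{y^p_\zeta\mid p\in G,\ \zeta\in s_p\}.
\]
This is a block sequence included in $B\cap[\omega_1]^k$. It is uncountable,
because Lemma~\ref{dense} can be applied to conditions of arbitrarily large
height.

Given $\beta<\omega_1$, pick $p\in G$ with $\zeta\in s_p$ and $h_p\geq\beta$.
Extensions of $p$ add blocks at $\zeta$ only above $h_p$. So the members of $Y$
included in $[0,h_p]$ are exactly those of $y^p_\zeta$. Hence $c_{h_p}$ catches
$Y$, and by Lemma~\ref{catch} so does $c_\beta$. \eop

\section{The hereditarily normal manifold}\label{manifold}

It remains to turn a guessing system into a manifold, which is done in ZFC.

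\begin{theorem}\label{zfc}
If there is a guessing weighted ladder system, then for every $n\geq2$ there is
an $n$-dimensional manifold with properties 1--3 of Theorem~\ref{main}.
\end{theorem}

Fix a guessing system $W$ and $n\geq2$. Let $T=(\mathbb R/\mathbb Z)^{n-1}$, with
a translation invariant metric. A subset of $T$ is {\em $\varepsilon$-dense} if
every point of $T$ is at distance at most $\varepsilon$ from one of its points.
By Kronecker's theorem there is $\theta\in\mathbb R^{n-1}$ such that
$\{j\theta\mid j\in\omega\}$, reduced modulo $1$, is dense in $T$.

Let $L=\omega_1\times[0,1)$ be the closed long ray, with the lexicographic order
and the order topology. We write its points as $\alpha+t$ and regard $\omega_1$
as a closed subset of $L$. From now on intervals are taken in $L$. Recall that
$[0,\beta]$ is homeomorphic to the unit interval when $0<\beta<\omega_1$.

Extend $c_\beta$ to a real-valued function on $[0,\beta]$ by
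\[
c_\beta(\alpha+t)=(1-t)\,c_\beta(\alpha)+t\,c_\beta(\alpha+1)
\qquad(\alpha<\beta,\ 0\leq t<1).
\]
This function need not be continuous. However, for $\gamma\leq\beta$ the
difference $c_\beta-c_\gamma$ is continuous on $[0,\gamma]$. It is linear on each
$[\alpha,\alpha+1]$, and by Lemma~\ref{coherent} it is constant on a left
neighbourhood of each limit ordinal $\leq\gamma$.

For $0<\beta<\omega_1$ define a permutation $\varphi_\beta$ of
$[0,\beta)\times T$ by
\[
\varphi_\beta(x,z)=(x,\ z+c_\beta(x)\theta).
\]
For $0<\gamma\leq\beta$, the map $\varphi_\beta\circ\varphi_\gamma^{-1}$ rotates
the fibre over $x$ by $(c_\beta(x)-c_\gamma(x))\theta$. It is therefore a
homeomorphism of the product space $[0,\gamma)\times T$. Consequently there is a
unique topology on the set $L\times T$ in which every $[0,\beta)\times T$ is open
and $\varphi_\beta$ is a homeomorphism from it onto the product space.

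With this topology $L\times T$ is a manifold with boundary $\{0\}\times T$. The
boundary has its usual topology, since $c_\beta(0)=0$. Let $M$ be obtained by
gluing to this boundary the compact manifold
$D^2\times(\mathbb R/\mathbb Z)^{n-2}$, where $D^2$ is the closed disc.

Let $\pi:M\to L$ be the projection, which sends the part just glued to $0$. It is
continuous, and $\pi^{-1}[0,\beta]$ is compact for every $\beta<\omega_1$, as one
sees through $\varphi_{\beta+1}$. For $0<\beta<\omega_1$, the set
$M_\beta=\pi^{-1}[0,\beta)$ is open and is a second countable, hence metrizable,
$n$-dimensional manifold. Their increasing union $M$ is therefore an
$n$-dimensional manifold.

Call a subset of $M$ {\em bounded} if it is included in some $M_\beta$. A closed
set is compact if and only if it is bounded. Every countable set is bounded and
$M$ is not, so $M$ is countably compact and not compact. This is property 1. The
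other two properties come from guessing.

\begin{lemma}\label{fibres}
If $A\subseteq M$ is closed and unbounded, then there is a club
$C\subseteq\omega_1$ such that $\pi^{-1}C\subseteq A$.
\end{lemma}
\pf For $0<\delta<\omega_1$ let $A_\delta=\{z\in T\mid(\delta,z)\in A\}$, a
closed subset of $T$. For $\varepsilon>0$ let $C_\varepsilon$ be the set of those
$\delta$ for which $A_\delta$ is $\varepsilon$-dense. It suffices to prove that
each $C_\varepsilon$ is a club, and then to take $C=\bigcap_{m\geq1}C_{1/m}$.

Write $A^\beta$ for the image of $A\cap([0,\beta)\times T)$ under
$\varphi_\beta$. It is closed in the product space $[0,\beta)\times T$, and its
section over an ordinal $\delta$ with $0<\delta<\beta$ is a translate of
$A_\delta$. So $\varepsilon$-density may be tested in $A^\beta$.

To see that $C_\varepsilon$ is closed, let $\delta$ be the supremum of an
increasing sequence of ordinals $\delta_m\in C_\varepsilon$, and let $z\in T$.
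Choose points $z_m$ within $\varepsilon$ of $z$ such that
$(\delta_m,z_m)\in A^{\delta+1}$. Any cluster point $z'$ of the $z_m$ is within
$\varepsilon$ of $z$, and $(\delta,z')\in A^{\delta+1}$. Hence
$\delta\in C_\varepsilon$.

To see that $C_\varepsilon$ is unbounded, let $\xi<\omega_1$. As $T$ is compact,
there is $k$ such that $\{j\theta\mid j<k\}$ is $\varepsilon/2$-dense. The set
$\pi[A]$ meets each $[0,\beta]$ in a compact set. So it is closed and unbounded
in $L$, and it therefore contains uncountably many ordinals. For each such
ordinal $\alpha>\xi$ pick $z_\alpha\in A_\alpha$. There are an uncountable set
$X$ of these ordinals and a point $z\in T$ such that $z_\alpha$ is within
$\varepsilon/2$ of $z$ for every $\alpha\in X$.

Since $W$ is guessing, there are a limit $\delta>\xi$ and runs
\[
a^m=\{a^m_0<\dots<a^m_{k-1}\}\subseteq X\cap\delta\qquad(m\in\omega)
\]
of $c_\delta$ whose minima converge to $\delta$. As $c_{\delta+1}$ extends
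$c_\delta$, the set $A^{\delta+1}$ contains the points
\[
\bigl(a^m_j,\ z_{a^m_j}+c_\delta(a^m_0)\theta+j\theta\bigr)
\qquad(m\in\omega,\ j<k).
\]
Passing to a subsequence, we may assume that $c_\delta(a^m_0)\theta$ converges in
$T$ to some $u$, and that $z_{a^m_j}$ converges to some $v_j$ for each $j<k$.
Then
\[
(\delta,\ v_j+u+j\theta)\in A^{\delta+1}\qquad\mbox{for every }j<k .
\]
Each $v_j$ is within $\varepsilon/2$ of $z$, and $\{z+u+j\theta\mid j<k\}$ is
$\varepsilon/2$-dense. So $\delta\in C_\varepsilon$. \eop

\noindent{\bf Proof of Theorem \ref{zfc}}. Property 1 was verified above. For
property 2, let $A$ be closed and not compact, and take $C$ from
Lemma~\ref{fibres}. The set $L\setminus C$ is a union of pairwise disjoint
bounded intervals that are open in $L$. Hence $M\setminus\pi^{-1}C$ is a
topological sum of metrizable spaces, and its subspace $M\setminus A$ is
metrizable.

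For property 3, let $\mathcal H$ be a discrete family of subsets of a subspace
$S\subseteq M$. We must separate its members by pairwise disjoint open sets. Let
$U$ be the set of points of $M$ that have a neighbourhood meeting at most one
member of $\mathcal H$. Then $U$ is open, $S\subseteq U$, and $\mathcal H$ is
discrete in $U$. If $U$ is metrizable we are done.

Otherwise $M\setminus U$ is compact by property 2, and so for some
$\beta<\omega_1$ the set $E=\{x\in M\mid\pi(x)\geq\beta\}$ is included in $U$. As
$E$ is countably compact, only finitely many members of $\mathcal H$ meet it.
Moreover, at most one member of $\mathcal H$ is unbounded. For by
Lemma~\ref{fibres} the closures of two unbounded sets have a common fibre inside
$E$, and this would contradict $E\subseteq U$.

We can thus find $\gamma<\omega_1$ and $H_0\in\mathcal H$ such that
$H\subseteq M_\gamma$ for every $H\in\mathcal H$ other than $H_0$ (we may assume
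that $\mathcal H$ is nonempty). In the metrizable open set $U\cap M_{\gamma+1}$
choose pairwise disjoint open sets $O_H\supseteq H\cap M_{\gamma+1}$, for
$H\in\mathcal H$. Then the sets
\[
O_{H_0}\cup\{x\in M\mid\pi(x)>\gamma\}
\qquad\mbox{and}\qquad O_H\cap M_\gamma\quad(H\neq H_0)
\]
are open and pairwise disjoint, and they separate $\mathcal H$. \eop

\noindent{\bf Proof of Theorem \ref{main}}. Force first with the poset $P$ of
Theorem~\ref{force}. Cofinalities are preserved, and the extension contains a
strongly guessing weighted ladder system $W$. Since $P$ has size $\aleph_2$ and
satisfies the $\aleph_2$-c.c., a count of names using GCH shows that
$\kappa^{<\kappa}=\kappa$ still holds. By the theorem of Solovay and Tennenbaum
\cite{ST}, there is now a c.c.c.\ poset that forces MA $+\ 2^{\aleph_0}=\kappa$.
In the resulting model $W$ is guessing, by Lemma~\ref{ccc}. Theorem~\ref{zfc},
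applied in that model, gives the manifolds. \eop

\end{document}
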